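# Which actions and which groups have irreducible Koopman representations?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Danilenko and Dudko constructed a continuous family of irreducible, weakly equivalent Koopman representations for every countable branch group satisfying a finitarity condition. We find the necessary and sufficient condition for such a family of quasi-invariant measures to exist, for any topologically transitive action of a countable group on a perfect Polish space. Every countable weakly branch group satisfies it. We deduce that a nontrivial countable group has a faithful irreducible Koopman representation if and only if it has infinite conjugacy classes.

## 1. Introduction

Throughout, $G$ is a countable group. The Koopman representation of a quasi-invariant measure $\mu$ acts on $L^2(\mu)$ by
$$\kappa_\mu(g)f=\sqrt{d(g_*\mu)/d\mu}\;f\circ g^{-1}.$$
A group is *ICC* if it is nontrivial and all its nontrivial conjugacy classes are infinite.

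Let $\mathcal T$ be a spherically homogeneous rooted tree, with boundary $\partial\mathcal T=\prod_n\{1,\dots,q_n\}$, $q_n\ge2$, and uniform measure $\lambda$. Write $[v]$ for the cylinder of a vertex $v$. For $G\le\operatorname{Aut}\mathcal T$, let $\operatorname{St}(n)$ be the pointwise stabilizer of level $n$. Let $\operatorname{rist}(v)$ be the subgroup of elements supported in $[v]$, and put $\operatorname{Rist}(n)=\prod_{|v|=n}\operatorname{rist}(v)$. A level-transitive $G$ is *weakly branch* if all $\operatorname{rist}(v)$ are nontrivial, and *branch* if all $\operatorname{Rist}(n)$ have finite index.

Call $g$ *flat* at $v$ if $g(vz)=g(v)z$ for all tails $z$. Let $N_n(g)$ be the union of the level-$n$ cylinders at which $g$ is not flat. Then $G$ is *purely $\lambda$-finitary* if $\lambda(N_n(g))\to0$ for all $g\in G$.

### Previous results

The best result I know for rooted trees is the following.

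**Theorem (Danilenko–Dudko [DD]).** *Let $G$ be branch and purely $\lambda$-finitary. There is a continuous family $(\mu_\omega)_{\omega\in\{0,1\}^{\mathbb N}}$ of ergodic quasi-invariant product measures on $\partial\mathcal T$ whose Koopman representations are irreducible and pairwise weakly equivalent. Two of them are unitarily equivalent exactly when their parameters are tail equivalent.*

Earlier, Bartholdi and Grigorchuk [BG] treated atomic measures for weakly branch groups. Dudko and Grigorchuk [DG] treated Bernoulli measures for subexponentially bounded weakly branch groups; their irreducibility statement needs an additional ergodicity hypothesis [DD, §4].

Non-atomic irreducible Koopman representations are also known for particular classes of other groups. These include free groups [FP], lattices in semisimple groups [CS], hyperbolic groups [BM, Ga1] and Thompson-type groups [Ga2, Du]. Every countable ICC group has a faithful irreducible unitary representation [BH]. I know of no earlier characterization of the actions or the groups that admit an irreducible Koopman representation.

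### New results

Let $G$ act by homeomorphisms on a space $X$. Given $g\in G$ and a nonempty open set $U$ with $gU\cap U=\emptyset$, let $\Gamma(g,U)$ be the graph on $X$ with edges
$$\{hy,hgy\},\qquad h\in G,\ y\in U.$$
Call the action **locally ICC** if every such graph has unbounded degree.

Let $\mathcal Q$ be the set of probability measures on $\{0,1\}^{\mathbb N}$ that are quasi-invariant under finite changes of coordinates. Ergodicity of $\nu\in\mathcal Q$ refers to the tail relation. Spaces of measures carry the weak topology.

**Theorem A.** *Let $G$ act by homeomorphisms, with a dense orbit, on a Polish space $X$ without isolated points. The following are equivalent.*

1. *Some quasi-invariant probability measure of full support has an irreducible Koopman representation.*
2. *The action is locally ICC.*
3. *There is a continuous affine map $\nu\mapsto\mu_\nu$ from $\mathcal Q$ to the non-atomic quasi-invariant probability measures of full support on $X$ such that:*
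   - (a) *$\kappa_{\mu_\nu}$ is irreducible if and only if $\nu$ is ergodic;*
   - (b) *$\kappa_{\mu_\nu}\cong\kappa_{\mu_{\nu'}}$ if and only if $\nu\sim\nu'$, and the two representations are disjoint if $\nu\perp\nu'$;*
   - (c) *all $\kappa_{\mu_\nu}$ are weakly equivalent to one quasi-regular representation $\ell^2(Gx)$;*
   - (d) *for ergodic $\nu$, the associated flows of $\mu_\nu$ and $\nu$ are isomorphic.*

Put $I=[3/4,7/8]^{\mathbb N}$. An **$\ell^2$-family** is a continuous family $(\mu_t)_{t\in I}$ of non-atomic ergodic quasi-invariant probability measures whose Koopman representations are irreducible, pairwise weakly equivalent, and satisfy
$$\kappa_{\mu_t}\cong\kappa_{\mu_{t'}}\iff t-t'\in\ell^2.$$
By Kakutani's theorem [Ka], the ergodic measures $\nu_t=\bigotimes_k(t_k,1-t_k)$ are equivalent when $t-t'\in\ell^2$ and singular otherwise. Thus (3) yields an $\ell^2$-family. Restricting to $t\in\{3/4,7/8\}^{\mathbb N}$ gives a family classified by tail equivalence, as in [DD].

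**Theorem B.** *Let $G\le\operatorname{Aut}\mathcal T$ be level-transitive. Exactly one of the following holds.*

1. *There are $g\in G$ and a vertex $v$ with $gv\ne v$ such that $ghy=hgy$ for all $h\in\operatorname{St}(|v|)$ and $y\in[v]$. In this case no quasi-invariant probability measure on $\partial\mathcal T$ has an irreducible Koopman representation.*
2. *Theorem A(3) holds for $\partial\mathcal T$. In particular, $\partial\mathcal T$ carries an $\ell^2$-family.*

*The second alternative holds for every weakly branch group, and for every ICC group acting topologically freely.*

**Theorem C.** *For a nontrivial countable group $G$, the following are equivalent.*

1. *$G$ is ICC.*
2. *Some nonsingular action on a standard probability space has a faithful irreducible Koopman representation.*
3. *The shift on $\{0,1\}^G$ carries an $\ell^2$-family of essentially free measures whose Koopman representations are weakly equivalent to the regular representation.*

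Hence a countable group has an irreducible Koopman representation of dimension greater than one exactly when it has an ICC quotient. A finitely generated group has such a quotient exactly when it is not virtually nilpotent (McLain and Duguid–McLain; see [FHTV, §1]).

The measures in Theorem B need not be product measures, and this is unavoidable. Under the finitarity hypothesis of [DD] we do obtain product measures, so the next theorem contains theirs.

**Theorem D.** *Every purely $\lambda$-finitary weakly branch group has an $\ell^2$-family of product measures on $\partial\mathcal T$. On the other hand, there is a countable branch group for which no quasi-invariant product measure has an irreducible Koopman representation.*

Two consequences go beyond [DD] even for the groups considered there.

* Every Krieger type $\mathrm{III}_s$, $0\le s\le1$, occurs in $\mathcal Q$ (see [DS]). By (d), each occurs with an irreducible Koopman representation. The uniform $\nu$ gives type $\mathrm{II}_\infty$, since type $\mathrm{II}_1$ would give an invariant vector.
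* Unitary equivalence within an $\ell^2$-family is not classifiable by countable structures, whereas tail equivalence is. Indeed, equivalence modulo $\ell^2$ on $\mathbb R^{\mathbb N}$ is not so classifiable [Hj]. It reduces to the same relation on a cube by $(r_n)\mapsto(\min(1,\max(0,r_n-k)))_{n\in\mathbb N,k\in\mathbb Z}$.

These theorems concern the existence of measures. They do not decide irreducibility for a measure prescribed in advance.

### Method and credit

The main step, Proposition 3, finds positive vectors in $\ell^2(Gx)$ that no contraction in the commutant can correlate with prescribed translates. We then build these vectors into a Cantor set, using the classical Glimm–Effros construction.

Lemma 2 is a local analogue of B. H. Neumann's lemma on coverings by cosets. Estimate (3.1) is the idea behind Mackey's irreducibility criterion. Step 2 of Proposition 3 adapts the super-switching elements of Frisch, Hartman, Tamuz and Vahidi Ferdowsi [FHTV]; see also [EK]. Section 6 takes sparse perturbations of $\lambda$ from [DD], and the use of fixed vectors of rigid stabilizers from [DG, DD].

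## 2. The obstruction

In Sections 2–4 the hypotheses of Theorem A are in force.

Each neighbour of $y$ in $\Gamma(g,U)$ has the form $ky$, where $k\in G$ and $ky'$ is a neighbour of $y'$ for all $y'$ near $y$. In particular, the degree is lower semicontinuous. Taking a small neighbourhood of a point of maximal degree in $U$ gives the following.

**Lemma 1.** *Suppose $\Gamma(g,U)$ has bounded degree. There are a nonempty open $U'\subset U$ and elements $g_1=g,g_2,\dots,g_d$ such that $U',g_1U',\dots,g_dU'$ are pairwise disjoint and the neighbours of each $y\in U'$ are exactly $g_1y,\dots,g_dy$.* ∎

**Proof of Theorem A, (1)⇒(2).** Suppose $\Gamma(g,U)$ has degree at most $d$, and write $z\sim y$ for adjacency. Let $\mu$ be quasi-invariant with full support. Let $\Delta(hy,y)=\frac{d\mu\circ h}{d\mu}(y)$ be the Radon–Nikodym cocycle of the orbit relation, and set
$$Tf(y)=\sum_{z\sim y}\Delta(z,y)^{1/2}f(z).$$
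Cauchy–Schwarz and change of variables give
$$\|Tf\|^2\le d\int\sum_{z\sim y}\Delta(z,y)|f(z)|^2\,d\mu(y)
=d\int\deg(z)|f(z)|^2\,d\mu(z)\le d^2\|f\|^2.$$
By invariance of the graph and the cocycle identity, $T$ commutes with $\kappa_\mu(G)$. It is not scalar, because $1_{gU}\perp1_U$ but $\langle T1_{gU},1_U\rangle>0$. ∎

The implication (3)⇒(1) is immediate. In Sections 3 and 4 we assume (2) and prove (3).

## 3. Separating vectors on one orbit

Call $y\in X$ *regular* if each element of its stabilizer $G_y$ fixes a neighbourhood of $y$ pointwise. Boundaries of fixed-point sets are nowhere dense, and the points with dense orbit form a dense $G_\delta$. We may therefore fix a regular point $x$ with dense orbit.

Put $H=G_x$ and $\mathcal O=Gx$, with the topology induced from $X$. All points of $\mathcal O$ are regular and none is isolated. Let $\pi$ be the permutation representation on $\ell^2(\mathcal O)$.

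For $y,z\in\mathcal O$ define
$$\operatorname{ind}(y,z)=\max(|G_yz|,|G_zy|)\in\mathbb N\cup\{\infty\}.$$
Since $|G_yz|=[G_y:G_y\cap G_z]$, this depends only on the two stabilizers. It is symmetric and $G$-invariant, and
$$\operatorname{ind}(y,w)\le\operatorname{ind}(y,z)\operatorname{ind}(z,w).$$
It is also lower semicontinuous. Indeed, if $h_1,\dots,h_k$ fix $y$ and send $z$ to distinct points, then by regularity the same holds at all nearby pairs.

For a contraction $T\in\pi(G)'$, the matrix $T(y,z)=\langle T\delta_y,\delta_z\rangle$ is $G$-invariant, and its rows and columns have $\ell^2$-norm at most one. Hence
$$|T(y,z)|\le\operatorname{ind}(y,z)^{-1/2}.\tag{3.1}$$

Call $E\subset\mathcal O^2$ *thin* if it is a finite union of $G$-orbits of pairs $(y,z)$ with $y\ne z$ and $\operatorname{ind}(y,z)<\infty$. The horizontal and vertical sections of a thin set have uniformly bounded size.

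**Lemma 2.** *Let $E$ be thin, $F\subset G$ finite, and $U\subset\mathcal O$ nonempty and open. Some $y\in U$ satisfies $(y,fy)\notin E$ for all $f\in F$.*

*Proof.* Put $D(y)=\{g:(y,gy)\in E\}$, a point of the compact space $2^G$. Suppose the lemma fails for $E$. Among all pairs $(F,U)$ such that $F$ meets $D(y)$ for every $y\in U$, choose one with $|F|$ minimal.

For $y\in\mathcal O$, let $\mathcal K_y$ be the compact set of all limits of sequences $D(y_n)$ with $y_n\to y$ in $\mathcal O$. Let $D=\lim D(y_n)$ be such a limit. By regularity, $D$ is a union of left cosets of $G_y$ and is disjoint from $G_y$. It contains only finitely many cosets, because distinct points $g_jy$ give distinct points $g_jy_n$ for large $n$, and the sections of $E$ have bounded size. By lower semicontinuity, $\operatorname{ind}(y,gy)<\infty$ for all $g\in D$.

Every member of $\mathcal K_y$ thus contains an inclusion-minimal member $M$. The sets $\{D\in\mathcal K_y:D\supset M\}$, for $M$ minimal, form an open cover of $\mathcal K_y$. Each minimal member lies only in its own set, so there are finitely many minimal members.

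Let $\Sigma_y$ be their union. It is a finite union of cosets of $G_y$, and $\Sigma_{hy}=h\Sigma_yh^{-1}$. Therefore
$$E'=\{(y,gy):y\in\mathcal O,\ g\in\Sigma_y\}$$
is thin.

Let $y\in U$. Then $F$ meets every member of $\mathcal K_y$, in particular every minimal one. So $F\cap\Sigma_y$ meets every member of $\mathcal K_y$. By compactness of $2^G$, it meets $D(z)$ for all $z$ near $y$. Minimality of $|F|$ gives $F\subset\Sigma_y$.

Fix $g\in F$. We have shown that $(y,gy)\in E'$ for all $y\in U$. Choose a nonempty open $U_1\subset X$ with $U_1\cap\mathcal O\subset U$ and $gU_1\cap U_1=\emptyset$. The graph $\Gamma(g,U_1)$ has bounded degree on $\mathcal O$, hence on $X$ by lower semicontinuity. This contradicts (2). ∎

For a finite set $C\subset G$ put $A_C=|C|^{-1/2}\sum_{c\in C}c\in\mathbb C[G]$.

**Proposition 3.** *Let $U\subset\mathcal O$ be an open neighbourhood of $x$, let $S\subset G$ be finite with $gU\cap U=\emptyset$ for all $g\in S$, and let $\varepsilon>0$. There is a finite $C\subset G$ with $|C|\ge2$ such that the points $cx$, $c\in C$, are distinct and lie in $U$, and $\xi=\pi(A_C)\delta_x$ satisfies*
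$$|\langle T\xi,\pi(g)\xi\rangle|\le\varepsilon\tag{3.2}$$
*for all $g\in S$ and all contractions $T\in\pi(G)'$.*

*Proof.* There are two cases.

### Case I: ind is unbounded on $V\times V$ for every nonempty open $V\subset\mathcal O$

By submultiplicativity, ind is unbounded on every nonempty open rectangle. Fix a large $N$ and disjoint nonempty open sets $U_1,\dots,U_N\subset U$. Using lower semicontinuity, shrink them finitely many times so that
$$\operatorname{ind}\ge N^3\quad\text{on }U_j\times gU_k\qquad(j\ne k,\ g\in S).$$
By Lemma 2, choose $y_j=c_jx\in U_j$ successively so that, for each $g\in S$, those pairs $(y_j,gy_j)$ that have finite index lie in distinct $G$-orbits.

For these pairs, the numbers $T(y_j,gy_j)=T(x,c_j^{-1}gc_jx)$ are coordinates of $T\delta_x$ at distinct points. For the other pairs they vanish, by (3.1). So $\sum_j|T(y_j,gy_j)|\le\sqrt N$. With $C=\{c_1,\dots,c_N\}$, we get
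$$|\langle T\xi,\pi(g)\xi\rangle|\le\frac1N\left(\sqrt N+N^2N^{-3/2}\right)=\frac2{\sqrt N}.$$

### Case II: $\operatorname{ind}\le M<\infty$ on $U_0\times U_0$ for some nonempty open $U_0\subset\mathcal O$

**Step 1. The stabilizer is constant near $x$.**

Fix $p\in U_0$ and put $P=G_p$. Choose $z_0\in U_0$ maximizing $|Pz_0|$, which is at most $M$. Choose $F\subset P$ containing $e$ such that $f\mapsto fz_0$ is a bijection $F\to Pz_0$. By maximality, $Pz=Fz$ on an open neighbourhood $V\subset U_0$ of $z_0$.

The pairs $(z_0,fz_0)$, $f\in F\setminus\{e\}$, have index at most $\operatorname{ind}(z_0,p)\operatorname{ind}(p,fz_0)\le M^2$. Apply Lemma 2 to the thin set they generate. We obtain $s\in G$ with $sz_0\in V$ and $sfz_0\notin Fsz_0$ for all $f\in F\setminus\{e\}$. By continuity, there is an open neighbourhood $V'\subset V\cap s^{-1}V$ of $z_0$ such that
$$sfz\notin Fsz\qquad(z\in V',\ f\in F\setminus\{e\}).$$

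Put $P_0=P\cap s^{-1}Ps$. For $h\in P_0$ and $z\in V'$, write $hz=fz$ with $f\in F$. Then
$$sfz=(shs^{-1})sz\in Psz=Fsz,$$
so $f=e$. Thus $P_0\le G_z$ for all $z\in V'$. Since $P_0=G_p\cap G_{s^{-1}p}$,
$$[G_z:P_0]\le\operatorname{ind}(z,p)\operatorname{ind}(sz,p)\le M^2.$$

Choose $z_1\in V'$ maximizing this index. A finite set of coset representatives for $P_0$ in $G_{z_1}$ fixes a neighbourhood of $z_1$. So $G_z\supset G_{z_1}$ for $z$ near $z_1$, and maximality forces equality. Translating $z_1$ to $x$ proves the claim.

Shrink $U$ so that $G_y=H$ for all $y\in U$. Then $sx\in U$ implies that $s$ lies in the normalizer $L$ of $H$. In particular $L/H$ is infinite.

**Step 2. Switching elements.**

Let $\Lambda=\{g:\operatorname{ind}(x,gx)<\infty\}$. This is the commensurator of $H$, a subgroup containing $L$. Call $B\subset\Lambda$ *bounded* if $Bx$ is finite. Double cosets of $H$ in $\Lambda$ are bounded, so inverses and products of bounded sets are bounded. Write $g_n\to\infty$ if $g_n$ eventually leaves every bounded set. Fix an increasing exhaustion of $\Lambda$ by bounded sets $B_n=B_n^{-1}=HB_nH\supset H$.

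*Claim. For every open neighbourhood $V\subset U$ of $x$, there are $s_n\in L$ with $s_nx\in V$ such that, for $a\in\Lambda$ and $(j,k)\in\{-1,0,1\}^2\setminus\{(0,0)\}$,*
$$s_n^jas_n^k\to\infty\quad\text{unless }j=-k\text{ and }a\in H.\tag{3.3}$$

It suffices to find, for each $B=B_m$, an element $s$ with $sx\in V$ and
$$(\alpha)\ \ sB\cap B=\emptyset,\qquad
(\beta)\ \ s^{-1}(B\setminus H)s\cap B=\emptyset,\qquad
(\gamma)\ \ sBs\cap B=\emptyset.$$
The other sign patterns follow by taking inverses and moving powers of $s$ to the other side.

Apply Lemma 2 to the thin sets $G\cdot\{(x,bx):b\in B_n\setminus H\}$, to finite sets exhausting $G$, and to neighbourhoods shrinking to $x$. Since $L$ normalizes $H$, this gives $r_n\in L$ with
$$r_nx\to x,\qquad r_n^{-1}ar_n\to\infty\quad(a\in\Lambda\setminus H).\tag{3.4}$$
In particular $r_n\to\infty$.

Write $B=B'H$ with $B'$ finite. For any fixed $t$ with $tx\in V$, the element $s=tr_n$ satisfies $sx\in V$, $(\alpha)$ and $(\beta)$ for all large $n$. If it violates $(\gamma)$, then $sasH=bH$ for some $a,b\in B'$.

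Take $|B'|^2+1$ elements $t$ with distinct points $tx\in V$. Suppose that $(\gamma)$ fails for all the corresponding $tr_n$ and all large $n$. By the pigeonhole principle there are two of these elements, $t\ne t'$, and some $a\in B'$, such that for infinitely many $n$
$$tr_n\,a\,tr_nH=t'r_n\,a\,t'r_nH.$$
Cancel the last $r_n$, which normalizes $H$. This gives
$$r_n^{-1}(t'^{-1}t)r_n\in at'Ht^{-1}a^{-1}.$$
The right side is bounded and $t'^{-1}t\in L\setminus H$, contradicting (3.4). The claim follows.

**Step 3. Good sets.**

If $g\in S\setminus\Lambda$, then $\operatorname{ind}(y,gz)=\infty$ for all $y,z\in U$. For such $g$, (3.2) follows from (3.1). We may thus assume $S\subset\Lambda$.

Call a nonempty finite set $C\subset L$ *good* if

* the points $cx$, $c\in C$, are distinct and lie in $U$;
* for each $g\in S$, the points $c^{-1}gc'x$, $(c,c')\in C^2$, are distinct.

The set $\{e\}$ is good. Given a good $C$, take $(s_n)$ from Step 2 for $V=U\cap\bigcap_{c\in C}c^{-1}U$. Then $C^{(n)}=C\cup Cs_n$ is good for large $n$.

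Indeed, the first condition holds because $s_n\in L$ and $s_n\to\infty$. For the second, let $a,a'\in C^{-1}gC$. These elements lie outside $H$, because $gU\cap U=\emptyset$. An equality
$$s_n^{-j}as_n^kx=s_n^{-j'}a's_n^{k'}x,\qquad j,k,j',k'\in\{0,1\},$$
gives $s_n^{j'-j}as_n^{k-k'}\in a'H$. For large $n$, (3.3) forces $j=j'$ and $k=k'$. Then $ax=a'x$, and the goodness of $C$ applies.

**Step 4. A quantity controlling (3.2).**

The restriction of $\pi(L)$ to $\ell^2(Lx)$ is the regular representation of $L/H$. On the C\*-algebra $\mathcal B$ that it generates, $\tau(b)=\langle b\delta_x,\delta_x\rangle$ is a trace. For a good $C$, let $a\in\mathcal B$ be the restriction of $\pi(A_C)$, and put
$$\xi=a\delta_x,\qquad R=(1+aa^*)^{-1},\qquad
\theta(C)=\langle R\xi,\xi\rangle=\tau(a^*Ra)=1-\tau(R).$$
With $\zeta=a^*R\xi$, we have
$$\xi=R\xi+\pi(A_C)\zeta,\qquad \|R\xi\|^2+\|\zeta\|^2=\theta(C).$$
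By goodness, $\pi(A_C)^*\pi(g)\xi=|C|^{-1}\sum_{c,c'}\delta_{c^{-1}gc'x}$ is a unit vector for each $g\in S$. Since $T$ commutes with $\pi(A_C)$,
$$|\langle T\xi,\pi(g)\xi\rangle|
\le\|R\xi\|+|\langle T\zeta,\pi(A_C)^*\pi(g)\xi\rangle|
\le\|R\xi\|+\|\zeta\|\le\sqrt{2\theta(C)}.$$
Singletons have $\theta=1/2$. It therefore remains only to show that the infimum of $\theta$ over good sets is zero.

**Step 5. Doubling decreases $\theta$.**

Keep the notation of Steps 3 and 4, and let $h_n\in\mathcal B$ be the restriction of $\frac12(\pi(s_n)+\pi(s_n)^*)$. For all $b,b'\in\mathcal B$,
$$\tau(bh_n)\to0,\qquad \tau(bh_nb'h_n)\to\tfrac12\tau(b)\tau(b').\tag{3.5}$$
For group elements this follows from (3.3). The general case follows by linearity and norm approximation, since $\|h_n\|\le1$.

The operator $a_n$ attached to $C^{(n)}$ satisfies $a_na_n^*=a(1+h_n)a^*$. Put $Y_n=R^{1/2}ah_na^*R^{1/2}$. It is self-adjoint, $\|Y_n\|\le\|R^{1/2}a\|^2<1$, and
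$$(1+a_na_n^*)^{-1}=R^{1/2}(1+Y_n)^{-1}R^{1/2}.$$
For $|u|<1$ we have $(1+u)^{-1}\ge1-u+u^2/2$. Therefore
$$\begin{aligned}
\theta(C^{(n)})&\le\theta(C)+\tau(RY_n)-\tfrac12\tau(RY_n^2)\\
&=\theta(C)+\tau(a^*R^2a\,h_n)-\tfrac12\tau(a^*R^2a\,h_n\,a^*Ra\,h_n).
\end{aligned}$$
As $\|\xi\|=1$, Cauchy–Schwarz gives $\tau(a^*R^2a)=\|R\xi\|^2\ge\theta(C)^2$. By (3.5),
$$\limsup_n\theta(C^{(n)})\le\theta(C)-\tfrac14\theta(C)^3.$$
Applied to good sets approaching the infimum of $\theta$, this shows that the infimum is zero. ∎

We now transfer the estimate to all Koopman representations at once.

**Lemma 4.** *Let $C,S,\varepsilon$ satisfy (3.2). There is a neighbourhood $V$ of $x$ in $X$ with the following property. Let $\mu,\mu'$ be finite quasi-invariant measures, and let $T$ be a contraction intertwining $\kappa_\mu$ with $\kappa_{\mu'}$. Then*
$$|\langle T\kappa_\mu(A_C)u,\kappa_{\mu'}(gA_C)u'\rangle|\le2\varepsilon\|u\|\|u'\|\tag{3.6}$$
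*for all $g\in S$, $u\in L^2(V,\mu)$ and $u'\in L^2(V,\mu')$.*

*Proof.* Otherwise there are counterexamples $\kappa_n,\kappa_n',T_n,u_n,u_n'$ for one fixed $g$, where $u_n,u_n'$ are unit vectors supported in neighbourhoods shrinking to $x$.

Fix $a,b\in G$. If $ax=bx$, regularity gives $\kappa_n(a)u_n=\kappa_n(b)u_n$ for large $n$. If $ax\ne bx$, these vectors are eventually orthogonal. The same holds for $u_n'$. Hence, along a diagonal subsequence,
$$\langle T_\infty\delta_{ax},\delta_{bx}\rangle=\lim_n\langle T_n\kappa_n(a)u_n,\kappa_n'(b)u_n'\rangle$$
defines a contraction $T_\infty$ on $\ell^2(\mathcal O)$. Its matrix is $G$-invariant, so $T_\infty\in\pi(G)'$. But $|\langle T_\infty\xi,\pi(g)\xi\rangle|\ge2\varepsilon$, contradicting (3.2). ∎

## 4. Proof of Theorem A, (2)⇒(3)

### The Cantor set

Fix a complete compatible metric on $X$ and finite sets $\{e\}=F_0\subset F_1\subset\cdots$ exhausting $G$. Let $V_0$ be an open neighbourhood of $x$ of diameter at most one. We choose finite sets $C_n\subset G$ and open neighbourhoods $V_n$ of $x$ in $X$. Write
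$$W_0=\{e\},\qquad W_n=C_1\cdots C_n,\qquad S_n=(F_nW_n)^{-1}F_nW_n.$$
The requirements for $n\ge1$ are as follows.

* **(i)** The points $cx$, $c\in C_n$, are distinct, and $c\overline{V_n}\subset V_{n-1}$. Also $|C_n|\ge2$, with equality for even $n$.
* **(ii)** Each $g\in S_n$ either fixes $V_n$ pointwise or satisfies $gV_n\cap V_n=\emptyset$.
* **(iii)** The sets $V_n$ and $bV_n$, $b\in F_nW_n$, have diameter at most $2^{-n}$.
* **(iv)** For odd $n$, (3.6) holds with $C=C_n$, $V=V_n$, $S=S_{n-1}\setminus H$ and $2\varepsilon=2^{-n}/|W_{n-1}|$.

For odd $n$, obtain $C_n$ from Proposition 3 with $U=V_{n-1}\cap\mathcal O$. For even $n$, take any two elements sending $x$ to distinct points of $V_{n-1}$. In either case every sufficiently small $V_n$ works, by regularity and Lemma 4.

By induction using (i) and (ii), distinct words $(c_1,\dots,c_n)$ give disjoint sets $c_1\cdots c_nV_n$. Hence
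$$\{\Phi(c)\}=\bigcap_n c_1\cdots c_n\overline{V_n}$$
defines a homeomorphism $\Phi$ from $\prod_nC_n$ onto a compact set $K\subset X$. We identify these two spaces. For $w,w'\in W_n$, the set $K\cap wV_n$ is the cylinder with prefix $w$. On it, $w'w^{-1}$ replaces the prefix $w$ by $w'$ and preserves the tail.

Conversely, suppose $gy=y'$ with $y,y'\in K$ and $g\in F_n$. Let $w,w'$ be the prefixes of length $n$ of $y,y'$. By (ii), $w'^{-1}gw$ fixes $V_n$ pointwise, so $g=w'w^{-1}$ on $wV_n$. Thus **the orbit relation on $K$ is the tail relation**. Taking $y=y'$ shows that **every point of $K$ is regular**.

### The measures

Separate odd and even coordinates to write $K=\Omega\times\{0,1\}^{\mathbb N}$. Let $m$ be the uniform product measure on $\Omega$. Enumerate $G=\{g_1,g_2,\dots\}$, and for $\nu\in\mathcal Q$ put
$$\sigma_\nu=m\otimes\nu,\qquad \mu_\nu=\sum_{j\ge1}2^{-j}(g_j)_*\sigma_\nu.$$
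The map $\nu\mapsto\mu_\nu$ is affine and continuous. Each $\mu_\nu$ is non-atomic, quasi-invariant and carried by $GK$. Since $K\subset W_nV_n$, we have $\mu_\nu(V_n)>0$ for all $n$. The support therefore contains $x$, and so equals $X$.

The tail saturation of a $\sigma_\nu$-null set is null, so $\mu_\nu|_K\sim\sigma_\nu$. In particular, $\mu_\nu\sim\mu_{\nu'}$ if and only if $\nu\sim\nu'$. If $\nu\perp\nu'$, choose a tail-invariant Borel set $Z$ with $\nu(Z)=1$ and $\nu'(Z)=0$. The set $G(\Omega\times Z)$ then shows that $\mu_\nu\perp\mu_{\nu'}$.

By Fubini's theorem and Kolmogorov's zero–one law, tail-invariant functions on $K$ do not depend, modulo null sets, on the $\Omega$-coordinate. Hence $\mu_\nu$ is ergodic exactly when $\nu$ is.

Finite changes of the $\Omega$-coordinate preserve $\sigma_\nu$, so the same argument applies to invariant functions on the Maharam extension $K\times\mathbb R$. The associated flow of an ergodic relation is unchanged by restriction to a set of positive measure. This proves (d).

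From now on we compute with the equivalent finite measure $\sigma_\nu+\mu_\nu|_{X\setminus K}$, and call its Koopman representation $\kappa$. Define $\kappa'$ from $\nu'$ in the same way.

### Intertwiners

**Lemma 5.** *Every bounded intertwiner $T$ from $\kappa$ to $\kappa'$ commutes with multiplication by bounded Borel functions on $X$.*

*Proof.* Assume $\|T\|\le1$. Let $f,f'$ be functions on $K$ depending on finitely many coordinates, extended by zero. For $a,b\in G$ put $\eta=\kappa(a)f$ and $\eta'=\kappa'(b)f'$. Such vectors span dense subspaces.

Let $n$ be odd and so large that $a,b\in F_{n-1}$ and $f,f'$ do not depend on coordinate $n$. Changing that coordinate preserves both $f$ and $\sigma_\nu$. So for $w\in W_{n-1}$ the vector
$$u_w=|C_n|^{1/2}\kappa(wc)^{-1}(f1_{wcV_n})\in L^2(V_n)$$
does not depend on $c\in C_n$. We have $\sum_w\|u_w\|^2=\|f\|^2$ and
$$\eta=\sum_w\eta_w,\qquad \eta_w=\kappa(awA_{C_n})u_w.$$
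The $\eta_w$ are supported in the disjoint sets $awV_{n-1}$. Decompose $\eta'$ likewise.

Let $\phi$ be a bounded real Lipschitz function. By (iii), as $n\to\infty$,
$$\langle T(\phi\eta),\eta'\rangle-\langle T\eta,\phi\eta'\rangle
=\sum_{w,w'}\bigl(\phi(awx)-\phi(bw'x)\bigr)\langle T\eta_w,\eta'_{w'}\rangle+o(1).$$
Terms with $awx=bw'x$ vanish. For the other terms, $g=(aw)^{-1}bw'$ lies in $S_{n-1}\setminus H$, and (iv) gives
$$|\langle T\eta_w,\eta'_{w'}\rangle|\le2^{-n}|W_{n-1}|^{-1}\|u_w\|\|u'_{w'}\|.$$
By Cauchy–Schwarz, the sum has absolute value at most $2^{1-n}\|\phi\|_\infty\|f\|\|f'\|$. Hence $T\phi=\phi T$.

Bounded pointwise limits extend this identity to indicators of open sets, and then to all bounded Borel functions. ∎

Multiplication operators form a maximal abelian algebra. By Lemma 5, the commutant of $\kappa(G)$ therefore consists of the multiplications by invariant functions. This proves (a).

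Lemma 5 also shows that a unitary intertwiner forces the two measures to have the same null sets, and that every intertwiner vanishes when the measures are singular. Equivalent measures give equivalent representations, so (b) follows.

### Weak equivalence

Choose unit vectors $u_n\in L^2(V_n)$. For fixed $a,b\in G$ and large $n$,
$$\langle\kappa(a)u_n,\kappa(b)u_n\rangle=\langle\delta_{ax},\delta_{bx}\rangle.$$
Thus $\pi$ is weakly contained in $\kappa$.

Conversely, let $f\in L^2$ be supported in $F_kK$ for some $k$; such vectors are dense. Given a finite $F\subset G$ containing $e$, choose $n$ with $FF_k\subset F_n$. Write $f=\sum_{b\in F_kW_n}\kappa(b)u_b$ with $u_b\in L^2(V_n)$, and put $\hat f=\sum_b\delta_{bx}\otimes u_b$. By (ii),
$$\langle\kappa(g)f,f\rangle=\langle(\pi(g)\otimes1)\hat f,\hat f\rangle\qquad(g\in F).$$
So $\kappa$ is weakly contained in $\pi$. This proves (c) and completes the proof of Theorem A. ∎

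## 5. Proofs of Theorems B and C

An action is *topologically free* if the points with trivial stabilizer are dense.

**Lemma 6.** *An action as in Theorem A is locally ICC in each of the following cases.*

1. *Every nonempty open set supports an element that acts nontrivially.*
2. *$G$ is ICC, and the action is topologically free and preserves a probability measure of full support.*

*Proof.* Suppose $\Gamma(g,U)$ has bounded degree, and take $U',g_1,\dots,g_d$ from Lemma 1.

In case 1, choose $h$ supported in $gU'$ and $y\in U'$ with $hgy\ne gy$. Then $hy=y$. So $gy$ and $hgy$ are two distinct neighbours of $y$ in $gU'$, a contradiction.

In case 2, suppose $sU'\cap U'\ne\emptyset$. Choose $y\in U'\cap s^{-1}U'$ with trivial stabilizer. Since $sgy$ is a neighbour of $sy$, we get $sgs^{-1}\in\{g_1,\dots,g_d\}$.

Take a maximal family $t_1U',\dots,t_kU'$ of disjoint translates; it is finite because of the invariant measure. Every $t\in G$ has the form $t_js$ with $sU'\cap U'\ne\emptyset$. So every conjugate of $g\ne e$ is among the elements $t_jg_it_j^{-1}$, contradicting the ICC property. ∎

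**Proof of Theorem B.** The action is minimal, so every quasi-invariant probability measure has full support. By Theorem A, it suffices to show that a pair $(g,v)$ as in alternative 1 exists exactly when the action is not locally ICC.

Given such a pair, the matching $\{\{y,gy\}:y\in[v]\}$ is invariant under the finite-index subgroup $\operatorname{St}(|v|)$. So $\Gamma(g,[v])$ is a finite union of matchings and has bounded degree.

Conversely, suppose $\Gamma(g,U)$ has bounded degree. In Lemma 1 we may take $U'=[v]$, and then $gv\ne v$. For $h\in\operatorname{St}(|v|)$ and $y\in[v]$, the point $hgy$ is a neighbour of $hy\in[v]$ and lies in $g[v]$. It therefore equals $ghy$.

The last assertion of the theorem follows from Lemma 6. ∎

**Proof of Theorem C.** (1)⇒(3). Since $G$ is infinite, the shift on the Cantor set $\{0,1\}^G$ has a dense orbit and is topologically free. It preserves the uniform Bernoulli measure, so Lemma 6 and Theorem A apply. Regular points of a topologically free action have trivial stabilizers. Hence $\pi$ is the regular representation, and $G$ acts freely on $GK$.

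(3)⇒(2) is clear.

(2)⇒(1). Suppose $g\ne e$ has a finite conjugacy class $D$. By Schur's lemma, $Z=\sum_{h\in D}\kappa_\mu(h)$ is scalar. By faithfulness there is a set $B$ of positive measure with $gB\cap B=\emptyset$. Koopman operators preserve positivity, so
$$0=\langle Z1_B,1_{gB}\rangle\ge\langle\kappa_\mu(g)1_B,1_{gB}\rangle>0,$$
a contradiction. ∎

## 6. Product measures: proof of Theorem D

Let $G$ be weakly branch and purely $\lambda$-finitary. Call a level *$k$-splitting* if each of its vertices is moved to a sibling by some element of $\operatorname{Rist}(k)$.

There are arbitrarily deep $k$-splitting levels. Indeed, for $l\ge k$, consider the first level on which $\operatorname{Rist}(l)\le\operatorname{Rist}(k)$ acts nontrivially. It is deeper than $l$, and $\operatorname{Rist}(l)$ moves one of its vertices to a sibling. By normality and level-transitivity, the same holds for all its vertices.

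Put $n_0=0$. Inductively choose increasing finite sets $F_k$ exhausting $G$, and $k$-splitting levels $n_k>n_{k-1}$, as follows. The set $F_k$ contains, for any two vertices of level $n_{k-1}$, an element taking the first to the second. The level $n_k$ is so deep that
$$\lambda\bigl(N_{n_k-1}(g)\mid[v]\bigr)\le2^{-k}\qquad(g\in F_k,\ |v|=n_{k-1}).\tag{6.1}$$

For $t\in I$, let $\mu_t$ be the product measure whose $n_k$-th factor gives mass $t_k$ to the letter $1$ and spreads the rest evenly. All other factors are uniform. These measures are non-atomic and depend continuously on $t$. By Kakutani's theorem, $\mu_t\sim\mu_{t'}$ exactly when $t-t'\in\ell^2$.

**Quasi-invariance.** The factors strictly between $n_{k-1}$ and $n_k$ are uniform, so (6.1) also holds for $\mu_t$. The sets $N_n(g)$ decrease, hence $\mu_t(N_n(g))\to0$ for all $g$. On a cylinder where $g$ is flat, it multiplies $\mu_t$ by a positive constant. Thus every $g$ takes sets of positive measure to sets of positive measure.

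**Ergodicity.** Let $B$ be invariant, and let $g\in F_k$ take $v$ to $v'$ on level $n_{k-1}$. On $[v]\setminus N_{n_k-1}(g)$, the map $g$ preserves the conditional measures given $[v]$ and $[v']$. Hence
$$\mu_t(B\mid[v'])\ge\mu_t(B\mid[v])-2^{-k}.$$
This holds for all such $v,v'$. Martingale convergence gives $\mu_t(B)\in\{0,1\}$.

**Irreducibility and unitary equivalence.** Let $f\in L^2(\mu_t)$ be fixed by $\operatorname{rist}(v)$. The finite measure $\rho=1_{[v]}|f|^2\mu_t$ is invariant under $\operatorname{Rist}(|v|)$. Suppose it is nonzero, and normalize it. For $k\ge|v|$, the splitting property gives
$$\rho(y_{n_k}=1\mid y_1,\dots,y_{n_k-1})\le\tfrac12.$$
By the strong law for bounded martingale differences, $\{k:y_{n_k}=1\}$ has upper density at most $1/2$ for $\rho$-almost every $y$. For $\mu_t$-almost every $y$, it has lower density at least $3/4$. This contradicts $\rho\ll\mu_t$.

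The fixed space of $\operatorname{rist}(v)$ is therefore exactly $L^2(\partial\mathcal T\setminus[v])$. An intertwiner between $\kappa_{\mu_t}$ and $\kappa_{\mu_{t'}}$ intertwines the projections onto these fixed spaces. So it commutes with every $1_{[v]}$, and hence with all bounded Borel functions. As in Section 4, each $\kappa_{\mu_t}$ is irreducible, and $\kappa_{\mu_t}\cong\kappa_{\mu_{t'}}$ exactly when $\mu_t\sim\mu_{t'}$.

**Weak equivalence.** We use [DD, Theorem 7.1]. It states that two non-atomic product measures with fully supported factors have weakly equivalent Koopman representations if, for each $g\in G$, both measures of $N_n(g)$ tend to zero. We verified this hypothesis above. So $(\mu_t)$ is an $\ell^2$-family.

**The counterexample.** On the binary tree, let $G_0$ be the countable group of automorphisms that are flat at every vertex of some level. Let $\iota$ flip every coordinate. It is an involution normalizing $G_0$, so $G_0$ has index two in $G=\langle G_0,\iota\rangle$. The rigid level stabilizers of $G$ contain the level stabilizers of $G_0$. Hence $G$ is branch.

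Suppose $\mu=\bigotimes_n(p_n,1-p_n)$ is $G$-quasi-invariant. Then $0<p_n<1$ for all $n$. Kakutani's theorem applied to $\iota_*\mu\sim\mu$ gives $\sum_n(p_n-\frac12)^2<\infty$. By the same theorem, $\mu\sim\lambda$. So $\kappa_\mu$ has a nonzero invariant vector and is reducible. ∎
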